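\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\LL}{\mathscr L}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

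\title[Transcendental lattices with prescribed summands]{Transcendental lattices of surfaces\\ with prescribed summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any finite collection of even integral polarized Hodge structures of K3 type, each of rank at most ten, splits off from the transcendental lattice of a surface of general type. Hence the number of summands is unbounded, and decomposable transcendental lattices occur in families with arbitrarily many moduli. This disproves the rigidity conjecture that replaced Kulikov's nondecomposability conjecture after the counterexample of Auel, B\"ohning, and Graf von Bothmer. We also show that their example, the sextic, is the only Fermat surface with decomposable transcendental lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sIntro}

The Jacobian of a smooth curve is never a product of two nonzero principally polarized abelian varieties. This fact underlies the work of Clemens and Griffiths \cite{CG} on cubic threefolds. Looking for an analogous argument for cubic fourfolds, Kulikov \cite{Kulikov} conjectured that for every smooth complex projective surface $S$, the integral polarized Hodge structure on the transcendental lattice $T_S\subset H^2(S,\Z)$ is indecomposable. He showed that the irrationality of the very general cubic fourfold would follow.

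Auel, B\"ohning, and Graf von Bothmer \cite{ABB} found, by a computer-assisted calculation, that the transcendental lattice of the sextic Fermat surface is a direct sum of four pieces. This left open the possibility that decomposability is a sporadic phenomenon. Following a suggestion of Kulikov, they formulated a weaker conjecture and proved that it has the same consequence for cubic fourfolds.

\begin{conjecture}[{\cite[Conj.~4.1]{ABB}}]
\label{cRigid}
A smooth family of projective surfaces is isotrivial as soon as the transcendental lattice of its very general member is decomposable as an integral polarized Hodge structure.
\end{conjecture}

Since $T_S$ is a birational invariant, the conjecture should be read as a statement about minimal surfaces. The same authors asked whether all surfaces with decomposable $T_S$ are defined over $\overline{\Q}$. Guletski\u{\i} \cite{Gul} later proposed to require indecomposability only of surfaces whose field of definition has large transcendence degree.

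\medskip

Our main result is that one can prescribe as many summands of $T_S$ as one likes. We say that an integral polarized Hodge structure of weight two is \emph{of K3 type} if it has $h^{2,0}=1$ and contains no nonzero integral class of type $(1,1)$.

\begin{theorem}
\label{tMain}
Let $L_1,\dots,L_k$ be even integral polarized Hodge structures of K3 type, each of rank at most $10$, and let $Y_0$ be any smooth projective surface. Then there are a smooth projective surface $S$, a surjective morphism $f_0:S\to Y_0$, and a decomposition of integral polarized Hodge structures
\[
T_S\simeq L_1\oplus\dots\oplus L_k\oplus T'
\]
with $f_0^*T_{Y_0}\subset T'$.
\end{theorem}

The forms on the $L_i$ are not rescaled, and repetitions are allowed. Evenness is necessary, because $T_S$ is always even. The theorem applies, for instance, to the transcendental lattices of all abelian surfaces and of all projective K3 surfaces of Picard number at least $12$. If $Y_0$ is of general type with $p_g>0$, then $S$ is of general type and $T'\neq0$. Letting the $L_i$ vary, we disprove Conjecture~\ref{cRigid} and both variants about fields of definition.

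\begin{theorem}
\label{tFamilies}
Let $k\ge1$. There is a smooth family of minimal surfaces of general type over a polydisc of dimension $8k$, in which each isomorphism class occurs at most countably often, such that the transcendental lattice of every fiber is a direct sum of $k+1$ nonzero integral polarized Hodge structures. Moreover, some minimal surface of general type with such a decomposition cannot be defined over any field of transcendence degree less than $8k$ over $\Q$.
\end{theorem}

One might have expected to find more summands by raising the degree of the Fermat surface $X_d=\{x_0^d+x_1^d+x_2^d+x_3^d=0\}\subset\P^3$. This is not what happens.

\begin{theorem}
\label{tFermat}
Let $d\ge4$. The integral polarized Hodge structure $T_{X_d}$ is decomposable if and only if $d=6$. For $d=6$ it has exactly four indecomposable summands, namely those found in \cite{ABB}.
\end{theorem}

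Section~\ref{sCovers} contains a splitting criterion, Section~\ref{sElliptic} adapts it to elliptic K3 surfaces, and Section~\ref{sMain} gives the proof of Theorem~\ref{tMain}. Theorems~\ref{tFermat} and~\ref{tFamilies} are proved in Sections~\ref{sFermat} and~\ref{sRigidity}. The last section also contains explicit counterexamples to Conjecture~\ref{cRigid} with two summands of arbitrarily large rank. No computer calculation is used.

\medskip

Here is the idea of the construction. We realize $L_i$, with its form multiplied by a large integer $n_i$, on an elliptic K3 surface $Y_i$. The surface $S$ is birational to a fiber product of $Y_0,\dots,Y_k$ over a plane and has degree $n_i$ over $Y_i$. Such a fiber product gives a splitting over $\Q$. To obtain one over $\Z$, we force the pullback of $T_{Y_i}$ to be divisible by $n_i$. Modulo $n_i$ the classes in $T_{Y_i}$ are algebraic, and we reduce their divisibility to ramification conditions at two points of the plane. Cremona transformations then allow us to satisfy the conditions for all $i$ at once.

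We do not know whether the bound on the rank can be dropped; see Remark~\ref{rRank}. In particular, we do not decide whether the rank $22$ lattice of a very general cubic fourfold is a summand of some $T_S$. We also make no claim about the conjecture on integral Chow motives in \cite{Gul}.

\medskip

We close with some related work. Splittings over $\Q$ into pieces of K3 type, arising from bidouble covers of rational surfaces, are studied by Garbagnati and Penegini \cite{GP}. The use of covers to extract roots of line bundles goes back to Bloch and Gieseker \cite{BG}; here it is essential that the degree of the cover equal the order of the root. The irrationality of the very general cubic fourfold has meanwhile been proved by Katzarkov, Kontsevich, Pantev, and Yu \cite{KKPY} using quantum cohomology, and Gu\'er\'e \cite{Guere} has combined their theory with integral Hodge structures. These arguments do not rely on Conjecture~\ref{cRigid}.

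\section{Integral polarized Hodge structures and covers}
\label{sCovers}

Surfaces are smooth, connected, and projective over $\C$ unless we say otherwise. Integral cohomology is taken modulo torsion, and $T_S=\NS(S)^\perp\subset H^2(S,\Z)$.

\begin{definition}
An \emph{integral polarized Hodge structure} (IPHS) is a lattice $L$ with a Hodge decomposition $L\otimes\C=L^{2,0}\oplus L^{1,1}\oplus L^{0,2}$ such that $L^{2,0}$ is orthogonal to $L^{2,0}\oplus L^{1,1}$, and the form is positive definite on the real part of $L^{2,0}\oplus L^{0,2}$ and negative definite on that of $L^{1,1}$. Direct sums are orthogonal. Thus a \emph{summand} of $L$ is the image of a self-adjoint idempotent endomorphism of the integral Hodge structure. We write $L\langle n\rangle$ for $L$ with its form multiplied by $n$.
\end{definition}

The lattice $T_S$ is an IPHS without nonzero integral $(1,1)$-classes. It is even by Wu's formula $x^2\equiv x\cdot K_S \pmod 2$. A surjective morphism $f:S\to Y$ satisfies $f^*T_Y\subset T_S$ and $f_*T_S\subset T_Y$.

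\begin{lemma}
\label{lSplit}
Let $f:S\to Y$ be a surjective morphism of surfaces of degree $n$, with $T_Y\simeq L\langle n\rangle$. If $f^*T_Y\subset nH^2(S,\Z)$, then $\frac1nf^*f_*$ is the projector onto a summand of $T_S$ isomorphic to $L$.
\end{lemma}

\begin{proof}
Since $T_S$ is primitive, $M=\frac1nf^*T_Y$ is contained in $T_S$. Pullback multiplies the form by $n$ and division by $n$ divides it by $n^2$, so $M\simeq L$. The Hodge endomorphism $\frac1nf^*f_*$ of $T_S\otimes\Q$ is self-adjoint and maps $T_S$ into $M$. It is the identity on $M$ because $f_*f^*=n$.
\end{proof}

\begin{lemma}
\label{lK3}
Let $L$ be an even IPHS of K3 type of rank $r\le10$, and let $n\ge1$. There is an elliptic K3 surface $Y$ with a section such that $T_Y\simeq L\langle n\rangle$.
\end{lemma}

\begin{proof}
By \cite[Thm.~1.12.4]{Nikulin}, an even lattice of signature $(t_+,t_-)$ embeds primitively in an even unimodular lattice of signature $(l_+,l_-)$ whenever $l_+\equiv l_-\pmod 8$, $t_\pm\le l_\pm$, and $2(t_++t_-)\le l_++l_-$. Take $(t_+,t_-)=(2,r-2)$ and $(l_+,l_-)=(2,18)$. Adding a hyperbolic plane $U$, we get a primitive embedding of $L\langle n\rangle$ in the K3 lattice whose orthogonal complement contains $U$. The surjectivity of the period map gives a K3 surface $Y$ with $T_Y\simeq L\langle n\rangle$ and $U\subset\NS(Y)$. Such a surface is projective and has an elliptic fibration with a section; see \cite[Chs.~7, 11, 14]{Huy}.
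\end{proof}

We will test divisibility with valuations. A \emph{valuation} of a function field is always trivial on $\C$ and takes values in $\Z$, but need not be surjective. In particular, we do not renormalize when restricting to a subfield. For a Cartier divisor $D$ on a projective model, $v(D)$ is the value of a local equation of $D$ at the center of $v$. If the center is a closed point with maximal ideal $\mm$, then $v(\mm)$ is the least value of $v$ on $\mm$.

\section{Elliptic K3 surfaces}
\label{sElliptic}

In this section $n>1$ is an integer whose prime factors all exceed $19$. We fix an elliptic K3 surface $Y\to\P^1$ with zero section $O$ and fiber class $E$, such that $T_Y$ has rank $r\le 10$ and its form is divisible by $n$. Let $\bar Y\to\P^1$ be the Weierstrass model. Its fibers are integral plane cubics and its singularities are rational double points away from $O$. Our goal is to control the hypothesis of Lemma~\ref{lSplit} by a single rational function, whose degree on the fibers is \emph{independent of $n$}.

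\begin{proposition}
\label{pFunction}
Let $p>2^{15}$ be a prime. There are $t,\varphi\in\C(Y)$ with $[\C(Y):\C(t,\varphi)]=p$ and with the following properties.
\begin{enumerate}
\item Let $f:S\to Y$ be a surjective morphism of surfaces. If the divisor of zeros of $f^*\varphi$ has all its multiplicities divisible by $n$, then $f^*T_Y\subset nH^2(S,\Z)$.
\item Some divisorial valuation of $\C(t,\varphi)$, positive on $t-1$ and on $1/\varphi$, is totally ramified in $\C(Y)$.
\end{enumerate}
\end{proposition}

We first replace $T_Y$ by algebraic classes.

\begin{lemma}
\label{lClasses}
There are $D_1,\dots,D_r\in\Pic(\bar Y)$ that span the image of $T_Y$ in $H^2(Y,\Z)/n$ and satisfy $D_a\cdot E=D_a\cdot O=0$ and $n\mid D_a\cdot D_b$ for all $a,b$.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_r$ be a basis of $T_Y$. Each $\tau_a/n$ lies in the dual lattice $T_Y^*$. By unimodularity it is the orthogonal projection of some $h_a\in H^2(Y,\Z)$. Then $D_a'=\tau_a-nh_a$ lies in $\NS(Y)$, and $D_a'\cdot\NS(Y)\subset n\Z$.

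Let $V\subset\NS(Y)$ be spanned by $O$ and the components of the fibers. It is the sum of $U$ and root lattices of total rank at most $18$, so its discriminant $c$ is prime to $n$. The projection of $D_a'$ to $V\otimes\Q$ lies in $nV^*$. Hence that of $cD_a'$ equals $n\theta_a$ for some $\theta_a\in V$. The class $D_a=cD'_a-n\theta_a$ is orthogonal to $V$ and congruent to $c\tau_a$ modulo $n$; in particular $n\mid D_a\cdot D_b$. It has degree zero on the curves contracted by $Y\to\bar Y$, so it descends to $\bar Y$, whose singularities are rational.
\end{proof}

Next we represent such classes by curves that meet only with contact of order divisible by $n$.

\begin{lemma}
\label{lContact}
Let $Z$ be a reduced projective curve, possibly empty, in the smooth locus of $\bar Y$, with no component in a fiber. Let $\LL$ be a line bundle on $\bar Y$ with $\LL\cdot E\ge Z\cdot E+3$, whose degree on each component of $Z$ is divisible by $n$. For $m\gg0$ there is a smooth irreducible curve $C\in|\LL(nmE)|$ in the smooth locus of $\bar Y$ such that:
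\begin{enumerate}
\item $C\cap Z$ is finite and disjoint from $\Sing Z$, and at each of its points there are local equations of $C$ and $Z$ whose difference is an $n$-th power in the local ring;
\item some smooth fiber $E_0$ meets $C$ in a single point $P$, and $P\notin Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\LL\cdot E$ and $\LL_m=\LL(nmE)$. Choose a smooth fiber $E_0$ transverse to $Z$. There are $d^2>Z\cdot E$ points $P\in E_0$ with $\LL|_{E_0}\simeq\OO(dP)$, so we can choose one outside $Z$. Let $\sigma$ be a section of $\LL_m|_{E_0}$ with divisor $dP$.

The multidegree map on $\Pic(Z)$ is surjective with divisible kernel, so $\LL|_Z\simeq\mathscr N^{\otimes n}$ for some $\mathscr N$. Since $E$ is ample on $Z$, for $m\gg0$ there is a section $g$ of $\mathscr N(mE)$ that is nonzero at each point of $\Sing Z$ and satisfies $g^n=\sigma$ on $Z\cap E_0$. Every component of $Z$ meets $E_0$, so $g$ has finitely many zeros. The sections $g^n$ and $\sigma$ glue to a section of $\LL_m$ on $Z\cup E_0$.

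The bundle $\mathscr M=\LL_m(-Z-E_0)$ has degree at least $3$ on the fibers. Hence it is very ample and $H^1(\bar Y,\mathscr M)=0$ for $m\gg0$. Our section therefore extends to $\bar Y$, and its extensions form an affine space under $H^0(\bar Y,\mathscr M)$. Let $C$ be the zero locus of a general extension $s$. By Bertini's theorem, $C$ avoids $\Sing\bar Y$ and is smooth outside $Z\cup E_0$. It meets $Z\cup E_0$ in a fixed finite set of smooth points of $Z\cup E_0$. As $\mathscr M$ is globally generated, the general $C$ is smooth there too. Being ample, it is connected, hence irreducible, and (2) holds.

At a point of $C\cap Z$, choose compatible trivializations and lift $g$ to the local ring of $\bar Y$. Then $s=g^n+hz$, where $z$ is a local equation of $Z$. Since $g^n\in\mm^2$ and $s\notin\mm^2$, the function $h$ is a unit. This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pFunction}]
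Put $H=O+E$, so that $H^2=0$ and $H\cdot E=1$. Define
\[
d_a=3\cdot2^a\quad(0\le a\le r),\qquad \delta=d_0+\dots+d_r,\qquad d_{r+1}=\frac{p-3\delta}{2}.
\]
The number $\delta=3(2^{r+1}-1)$ is odd and $5\delta+6<2^{15}$. Thus $d_{r+1}$ is an integer, and $d_a\ge 3+\sum_{b<a}d_b$ for $0\le a\le r+1$. Take $D_1,\dots,D_r$ from Lemma~\ref{lClasses} and set $D_0=D_{r+1}=0$. All intersection numbers among $H$, $nE$, and the $D_a$ are divisible by $n$. Applying Lemma~\ref{lContact} successively, each time with $Z$ the union of the curves already chosen, we obtain curves
\[
C_a\sim D_a+d_aH+nm_aE\qquad(0\le a\le r+1).
\]
Put $e_a=3$ for $a\le r$ and $e_{r+1}=2$. The divisor $A=\sum e_aC_a$ satisfies $A\cdot E=p\ge\delta+d_{r+1}+3$. One more application of the lemma gives a curve $C_\infty\sim A+nmE$ and a smooth fiber $E_0$ meeting $C_\infty$ in a single point $P$, which does not lie on $A$.

Choose a coordinate $t$ on $\P^1$ with $E_0=\{t=1\}$, a fiber $E_1\ne E_0$, and a function $\varphi$ with
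\[
\operatorname{div}(\varphi)=A+nmE_1-C_\infty .
\]
On the generic fiber $\varphi$ has degree $p$, so $[\C(Y):\C(t,\varphi)]=p$.

\medskip

We prove (1). Put $e_\infty=-1$. Let $v$ be the order of vanishing along a prime divisor of $S$. By hypothesis,
\begin{equation}
\label{eHyp}
v(\varphi)>0\ \Longrightarrow\ n\mid v(\varphi).
\end{equation}
We claim that $n$ divides $\alpha=v(C_a)$ for each $0\le a\le r+1$. We may assume $\alpha>0$. By construction, the center of $v$ on $\bar Y$ lies on at most one further curve $C_b$, where $b=\infty$ is allowed. The number $\gamma=v(nmE_1)$ is a nonnegative multiple of $n$. If there is no such $C_b$, then $v(\varphi)=e_a\alpha+\gamma>0$, and the claim follows from \eqref{eHyp}.

Otherwise let $\beta=v(C_b)$. By Lemma~\ref{lContact}(1), either $\alpha=\beta$ or $n\mid\min(\alpha,\beta)$. This settles the case $\alpha<\beta$. If $\alpha\ge\beta$, then
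\[
v(\varphi)=e_a\alpha+e_b\beta+\gamma>0,
\]
because $e_a\ge2$ and $e_b\ge-1$. Hence $n\mid e_a\alpha+e_b\beta$. For $\alpha>\beta$ this gives $n\mid e_a\alpha$, and for $\alpha=\beta$ it gives $n\mid(e_a+e_b)\alpha$. Both coefficients lie between $1$ and $6$, so they are prime to $n$. The claim follows.

Thus each divisor $f^*C_a$ is divisible by $n$. For $a=0$ we find that $3f^*H$, hence $f^*H$, vanishes in $H^2(S,\Z)/n$. Then so does each $f^*D_a$, and Lemma~\ref{lClasses} gives (1).

\medskip

For (2), complete $t-1$ to a system of local parameters $(t-1,z)$ at $P$. We have $1/\varphi=cz^p+(t-1)h$ with $c$ a unit and $h$ regular. Let $v$ be the monomial valuation with $v(z)=1$ and $v(t-1)=2p$. The initial forms of $1/\varphi$ and $t-1$ are $c(P)z^p$ and $t-1$, which are algebraically independent. So $v$ restricts on $\C(t,\varphi)$ to $p$ times the monomial valuation with weights $(1,2)$ in $(1/\varphi,t-1)$. The latter is divisorial, and the ramification index is $p$.
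\end{proof}

\section{Surfaces with prescribed summands}
\label{sMain}

We need three elementary facts about rational surfaces. The first concentrates the condition in Proposition~\ref{pFunction}(1) at two points.

\begin{lemma}
\label{lTwoPoints}
Let $t,\varphi$ be algebraically independent, let $n\ge2$, and put $u=t^n/\varphi$. Regard $\C(t,\varphi)$ as the function field of $\P^2$ with coordinates $[1:t:u]$. Let $v$ be a valuation with $v(\varphi)>0$ and $n\nmid v(\varphi)$. Then $v$ is centered at $[1:0:0]$ or at $[0:0:1]$. The local parameter $\beta=u$, respectively $\beta=1/u$, satisfies
\[
v(\beta)<n\,v(\mm)\qquad\text{and}\qquad n\nmid v(\beta).
\]
\end{lemma}

\begin{proof}
The number $v(u)=nv(t)-v(\varphi)$ is not divisible by $n$. If it is positive, then $0<v(u)<nv(t)$, and $t,u$ are local parameters at $[1:0:0]$. If it is negative, use the local parameters $t'=t/u$ and $u'=1/u$ at $[0:0:1]$. From $(t')^n=\varphi\,(u')^{n-1}$ we get $0<v(u')<nv(t')$. In both cases the assertion follows.
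\end{proof}

\begin{lemma}
\label{lRamified}
Let $W$ be a surface, $K/\C(W)$ an extension of degree $p$, and $B\subset W$ an irreducible curve whose valuation is totally ramified in $K$. For all but finitely many $w\in B$, every valuation $v$ of $K$ centered at $w$ satisfies $p\mid v(B)$.
\end{lemma}

\begin{proof}
Let $\pi:W'\to W$ be the normalization in $K$. Then $\pi^*B=pB'$ for a prime Weil divisor $B'$. Exclude the images of the finitely many singular points of $W'$. Over any other point $B'$ is Cartier, and $v(B)=p\,v(B')$.
\end{proof}

The third fact is a standard interpolation by shears.

\begin{lemma}
\label{lCremona}
Let $W$ be an iterated blow-up of $\P^2$, let $w_1,\dots,w_M\in W$ be distinct points, let $\beta_\nu\in\mm_{w_\nu}\setminus\mm_{w_\nu}^2$, and let $N\ge2$. There is a birational map $(x,y):W\dashrightarrow\A^2$ which, for each $\nu$, is a local isomorphism at $w_\nu$, sends $w_\nu$ to $(\nu,0)$, and satisfies
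\[
y\in\OO_{W,w_\nu}^*\,\beta_\nu+\mm_{w_\nu}^N .
\]
\end{lemma}

\begin{proof}
Every finite subset of $W$ has a neighborhood isomorphic to an open subset of $\A^2$. This follows by induction on the number of blow-ups: in the blow-up of $\A^2$ at a point, the complement of the strict transform of a general line through that point is again $\A^2$, and it contains any given finite set.

So we may assume that the $w_\nu$ lie in $\A^2$. Let $\Gamma_\nu$ be the smooth germ $\{\beta_\nu=0\}$. After a linear change of coordinates, $y$ takes distinct values at the $w_\nu$ and has nonzero derivative along each $\Gamma_\nu$. Replacing $x$ by $x-h(y)$ for a suitable polynomial $h$, we arrange that $x-\nu$ is a local parameter on $\Gamma_\nu$ at $w_\nu$. Replacing next $y$ by $y-g(x)$ for a polynomial $g$ with suitable jets at $1,\dots,M$, we arrange that $y|_{\Gamma_\nu}$ vanishes to order at least $N$. Then $y\in c_\nu\beta_\nu+\mm_{w_\nu}^N$ for some regular $c_\nu$, which is a unit since $y\notin\mm_{w_\nu}^2$.
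\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
We may assume $k\ge1$.

\medskip

\textbf{Step 1.} \emph{The factors.} A Lefschetz pencil with a base point presents $K_0=\C(Y_0)$ as the function field of a smooth curve over a field $\C(t_0)$, with a rational point. For a sufficiently large prime $p_0>2^{15}$, Riemann--Roch gives a function $\varphi_0$ whose polar divisor is $p_0$ times this point. Let $W_0=\P^2$ with affine coordinates $(t_0,1/\varphi_0)$. Then $K_0/\C(W_0)$ has degree $p_0$ and is totally ramified along the line $B_0=\{1/\varphi_0=0\}$.

Choose further primes $p_1,\dots,p_k>2^{15}$ such that $p_0,\dots,p_k$ are distinct, and put
\[
N=p_0p_1\cdots p_k,\qquad n_i=N/p_i .
\]
For $1\le i\le k$, Lemma~\ref{lK3} gives an elliptic K3 surface $Y_i$ with $T_{Y_i}\simeq L_i\langle n_i\rangle$. Let $t_i,\varphi_i\in K_i=\C(Y_i)$ be given by Proposition~\ref{pFunction} with $n=n_i$ and $p=p_i$. Consider the plane with coordinates $[1:t_i:u_i]$, where $u_i=t_i^{n_i}/\varphi_i$. The valuation in Proposition~\ref{pFunction}(2) is centered at $[1:1:0]$. Blowing up over this point, we obtain a surface $W_i$ on which it is the valuation of a curve $B_i$.

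\medskip

\textbf{Step 2.} \emph{The fiber product.} On each $W_i$, for $0\le i\le k$, we mark distinct points $w_{i\nu}$ with local parameters $\beta_{i\nu}$, for $1\le\nu\le2k$. For $i\ge1$ we set
\[
(w_{i,2i-1},\beta_{i,2i-1})=([1:0:0],u_i),\qquad (w_{i,2i},\beta_{i,2i})=([0:0:1],1/u_i).
\]
For every other pair $(i,\nu)$, we let $w_{i\nu}$ be a smooth point of $B_i$ at which the conclusion of Lemma~\ref{lRamified} holds, and $\beta_{i\nu}$ a local equation of $B_i$.

Apply Lemma~\ref{lCremona} to each $W_i$. This identifies all the fields $\C(W_i)$ with $K=\C(x,y)$, and the local ring of $w_{i\nu}$ with that of $(\nu,0)\in\A^2$. In this ring,
\begin{equation}
\label{eJets}
y\in\OO^*\beta_{i\nu}+\mm^N\qquad(0\le i\le k).
\end{equation}
Let $F$ be a compositum of $K_0,\dots,K_k$ over $K$. The degrees $[K_i:K]=p_i$ are pairwise coprime, so $[F:K]=N$. Choose a surface $S$ with function field $F$ on which all the rational maps $f_i:S\dashrightarrow Y_i$ are morphisms. Then $\deg f_i=n_i$.

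\medskip

\textbf{Step 3.} \emph{Divisibility.} Fix $i\ge1$, and let $v$ be the order of vanishing along a prime divisor of $S$. Suppose that $v(\varphi_i)$ is positive and not divisible by $n_i$. By Lemma~\ref{lTwoPoints}, $v$ is centered at $(\nu,0)$ for some $\nu\in\{2i-1,2i\}$, with
\[
v(\beta_{i\nu})<N\,v(\mm)\qquad\text{and}\qquad n_i\nmid v(\beta_{i\nu}).
\]
The inequality and \eqref{eJets} give $v(\beta_{i\nu})=v(y)=v(\beta_{j\nu})$ for all $j$. For $j\ne i$, the function $\beta_{j\nu}$ is a local equation of $B_j$, so $p_j\mid v(\beta_{j\nu})$ by Lemma~\ref{lRamified}. Hence $n_i=\prod_{j\ne i}p_j$ divides $v(\beta_{i\nu})$, a contradiction.

Proposition~\ref{pFunction}(1) now gives $f_i^*T_{Y_i}\subset n_iH^2(S,\Z)$. By Lemma~\ref{lSplit}, the operator $\varepsilon_i=\frac1{n_i}f_i^*f_{i*}$ is the projector onto a summand of $T_S$ isomorphic to $L_i$.

\medskip

\textbf{Step 4.} \emph{Orthogonality.} Let $i\neq j$ be in $\{0,\dots,k\}$, and let $\omega$ be a holomorphic $2$-form on $Y_i$. The fields $K_i$ and $K_j$ are linearly disjoint over $K$, so
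\[
f_{j*}f_i^*\omega=\Tr_{F/K_j}(\omega)=[F:K_iK_j]\,\Tr_{K_i/K}(\omega).
\]
The last trace is a holomorphic $2$-form on a rational surface, hence zero. Thus the image of $f_{j*}f_i^*:T_{Y_i}\to T_{Y_j}$ is of type $(1,1)$, and so it vanishes. It follows that the projectors $\varepsilon_1,\dots,\varepsilon_k$ are mutually orthogonal and annihilate $f_0^*T_{Y_0}$. We take $T'$ to be their common kernel.
\end{proof}

\begin{remark}
\label{rRank}
The bound on the rank is essential only in Lemma~\ref{lK3}, and that lemma is sharp. If $T_Y\simeq L\langle n\rangle$ with $n>1$, then the discriminant group of $T_Y$, hence that of $\NS(Y)$, needs $r$ generators. For an elliptic K3 surface with a section this forces $r\le20-r$. Summands of larger rank do occur; see Proposition~\ref{pPrym}.
\end{remark}

\section{Fermat surfaces of arbitrary degree}
\label{sFermat}

Let $d\ge4$ and $T=T_{X_d}$. The group $G=\mu_d^4/\mu_d$ acts on $X_d$. Its characters are the tuples $a=(a_0,\dots,a_3)\in(\Z/d)^4$ with sum zero. We use the following known facts; see \cite[\S2]{Loo}, \cite{Shioda}, and the account in \cite[\S2]{ABB}. The primitive lattice $H^2_0(X_d,\Z)$ is a cyclic $\Z[G]$-module. The characters of $H^{2,0}(X_d)$ are those in
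\[
Z^{2,0}=\{(a_0,\dots,a_3)\in\Z_{\ge1}^4 : a_0+a_1+a_2+a_3=d\},
\]
and the characters of $T\otimes\C$ are those in $Z_T=(\Z/d)^*\cdot Z^{2,0}$, each with multiplicity one.

\begin{definition}
Two elements of $Z_T$ are \emph{linked} if one is a multiple of the other by a unit of $\Z/d$, or if their difference has prime power order. The classes of the equivalence relation generated by linking are the \emph{blocks}.
\end{definition}

\begin{lemma}
\label{lBlocks}
Taking the set of characters gives a bijection between $G$-stable summands of $T$ and unions of blocks.
\end{lemma}

\begin{proof}
Let $R$ be the image of $\Z[G]$ in $\End(T\otimes\Q)$. The group $H^2(X_d,\Z)$ is generated by $H^2_0(X_d,\Z)$ and the class of a line, and it projects onto $T^*$. Hence $T^*$ is a faithful cyclic $R$-module, and $\End_R(T^*)=R$. The projector onto a $G$-stable summand preserves $T^*$ and commutes with $G$, so it lies in $R$. Conversely, an idempotent of $R$ is a Hodge endomorphism of $T$. It is self-adjoint, since it takes the same value at the conjugate characters $a$ and $-a$.

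Thus $G$-stable summands correspond to open and closed subsets of $\Spec R$. The irreducible components of $\Spec R$ correspond to the $(\Z/d)^*$-orbits in $Z_T$. Two of them meet above a prime $\ell$ exactly when they have representatives that become equal under a homomorphism $\Z[\zeta_d]\to\overline{\mathbb F}_\ell$. This means that the difference of the representatives has order a power of $\ell$. So the connected components correspond to the blocks.
\end{proof}

\begin{lemma}
\label{lConnected}
For $d\ne6$ there is only one block. For $d=6$ there are four, and their intersections with $Z^{2,0}$ are the set of permutations of $(1,1,1,3)$ and the sets
\[
\{(1,1,2,2),(2,2,1,1)\},\quad\{(1,2,1,2),(2,1,2,1)\},\quad\{(1,2,2,1),(2,1,1,2)\}.
\]
\end{lemma}

\begin{proof}
Every block meets $Z^{2,0}$. Writing $b_i=a_i-1$, we identify $Z^{2,0}$ with the set of tuples $b\in\Z_{\ge0}^4$ of sum $d-4$. For a prime power $q$ dividing $d$, tuples congruent modulo $d/q$ are linked. In particular, we may transfer $d/q$ from one coordinate to another, as long as all coordinates stay nonnegative.

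Let $q$ be the largest prime power dividing $d$, and put $m=d/q$. By transfers to $b_0$ we can always reach $b_1,b_2,b_3<m$, and then $b_0\ge d-3m-1$. Let $q'$ be another factor in the decomposition of $d$ into powers of distinct primes. If
\begin{equation}
\label{eRoom}
3/q+1/q'<1,
\end{equation}
then $b_0\ge d/q'$, so we can add $d/q'$ modulo $m$ to any one of $b_1,b_2,b_3$, as often as we like. The numbers $d/q'$ together generate $\Z/m$. So if \eqref{eRoom} holds for all $q'$, every tuple lies in the block of $(d-4,0,0,0)$. This leaves $d=30,12,10,6$.

For $d=30$, condition \eqref{eRoom} holds for $q'=3$. So we can reach $b_1,b_2,b_3\in\{0,1\}$ without changing parities. Then $b_0\ge23$, and a transfer of $15$ changes the parity of any one of $b_1,b_2,b_3$. Repeating this, we reach $(26,0,0,0)$.

For $d=12$, every $b$ is congruent modulo $3$ to a permutation of one of
\[
(8,0,0,0),\quad(4,4,0,0),\quad(2,4,2,0),\quad(2,4,1,1),\quad(2,2,2,2).
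\]
All permutations of the first two are congruent modulo $4$, hence linked. The next two are linked to $(6,0,2,0)$ and $(6,0,1,1)$, which are congruent modulo $3$ to permutations of the first two. The last is the character $a=(3,3,3,3)$. It is linked to $(3,11,11,11)=-(9,1,1,1)\in Z_T$, so it lies in the block of $b=(8,0,0,0)$.

For $d=10$, tuples with the same parities are linked. Transfers of $5$ link the permutations of $(6,0,0,0)$ to all parity patterns with two odd entries. The remaining pattern is represented by the character $a=(4,2,2,2)$. It is linked to $(4,7,7,2)$, which lies in $Z_T$ and in the previous block because $3\cdot(4,7,7,2)=(2,1,1,6)$.

For $d=6$, add to each of the four listed sets the negatives of its elements. The resulting sets partition $Z_T$, and elements of different sets are congruent neither modulo $2$ nor modulo $3$. Each set is a single block: the permutations of $(1,1,1,3)$ are congruent modulo $2$, while $(1,1,2,2)\equiv-(2,2,1,1)$ modulo $3$, and similarly for the other two.
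\end{proof}

\begin{proof}[Proof of Theorem \ref{tFermat}]
The four blocks for $d=6$ are the sets of characters of the summands in \cite[\S3]{ABB}. By the two lemmas, it remains to show that the summand $M$ belonging to a block $Z$ is indecomposable.

Every decomposition of an IPHS is orthogonal for the positive definite Hodge metric. By the theorem of Eichler and Kneser \cite{Kneser}, a Euclidean lattice has a unique decomposition into orthogonally indecomposable sublattices, and every orthogonal summand is a sum of some of these. Hence the projectors onto the summands of $M$ commute, and $M$ has a unique decomposition into indecomposable IPHS. The group $G$ permutes its terms, and does so transitively by Lemma~\ref{lBlocks}.

Suppose that there is more than one term. Then $M^{2,0}$ is induced from a proper subgroup of $G$, so $Z\cap Z^{2,0}$ is invariant under translation by a nonzero character $\psi$. For each $i$, the function
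\[
\Z/d\to\Z,\qquad c\mapsto\#\{a\in Z\cap Z^{2,0}: a_i=c\}
\]
is therefore invariant under translation by $\psi_i$. For $d\ne6$ it equals $\binom{d-1-c}{2}$ for $1\le c\le d-3$ and vanishes elsewhere, so it attains its maximum only at $c=1$. For $d=6$ it attains its maximum exactly on $\{1\}$ or on $\{1,2\}$. In all cases $\psi_i=0$ for every $i$, a contradiction.
\end{proof}

\section{The failure of rigidity}
\label{sRigidity}

To pass from Theorem~\ref{tMain} to families we use a countability argument, in the spirit of \cite[\S4]{ABB}.

\begin{proof}[Proof of Theorem \ref{tFamilies}]
Fix an even lattice $\Lambda$ of signature $(2,8)$, and let $\Omega$ be the $8$-dimensional manifold of IPHS on $\Lambda$. Those of K3 type form the complement $\Omega^\circ$ of countably many hypersurfaces. Apply Theorem~\ref{tMain} with $Y_0$ a smooth quintic, and pass to the minimal model. For each $\omega\in(\Omega^\circ)^k$ we obtain a minimal surface $S_\omega$ of general type with
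\[
T_{S_\omega}\simeq(\Lambda,\omega_1)\oplus\dots\oplus(\Lambda,\omega_k)\oplus T',\qquad T'\ne0 .
\]

Using Hilbert schemes, choose countably many smooth projective families $\mathscr S\to B$ over polydiscs which contain all the $S_\omega$ as fibers. In each family, identify the second cohomology of the fibers with a fixed lattice $H$. Each fiber $S_\omega$ gives a primitive sublattice $T\subset H$ and an orthogonal decomposition $T\simeq\Lambda^{\oplus k}\oplus T'$. There are only countably many such data. For each of them let $B'\subset B$ be the analytic subset where $T^\perp$ is of type $(1,1)$ and the orthogonal projectors of $H\otimes\Q$ onto the $k+1$ pieces are Hodge endomorphisms.

The lattice $T^\perp$ contains a class of positive square. By the Hodge index theorem, at every $b\in B'$ each piece is an IPHS. Its number $h^{2,0}$ is determined by its signature, and so is positive. Hence $T_{\mathscr S_b}$ is the direct sum of the transcendental parts of the $k+1$ pieces, and these are all nonzero.

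The first $k$ pieces define a holomorphic map $B'\to\Omega^k$, and the images of all these maps cover $(\Omega^\circ)^k$. Each $B'$ is a countable union of complex manifolds. By Sard's theorem, on one of these manifolds the map is a submersion at some point. Restricting $\mathscr S$ to a local section gives a family over a polydisc in $\Omega^k$. A given surface $S$ occurs in it at most countably often, since there are only countably many homomorphisms $\Lambda^{\oplus k}\to H^2(S,\Z)$. This proves the first assertion.

The argument also shows that any countable collection of families containing all the $S_\omega$ has a member with $\dim B\ge8k$. On the other hand, a surface defined over a field of transcendence degree less than $8k$ is a fiber of a smooth projective family over a smooth $\overline\Q$-variety of dimension less than $8k$. There are only countably many such families, so some $S_\omega$ is not of this kind.
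\end{proof}

For two summands there are also completely explicit examples. They are modeled on Mumford's observation that the Prym variety of an \'etale double cover of a hyperelliptic curve is a product of two Jacobians \cite[\S7]{Mumford}. Let $C_1,C_2,D$ be hyperelliptic curves of genus at least two, with involutions $\iota_1,\iota_2,\iota_D$. Choose the double covers $C_i\to\P^1$ to have disjoint branch loci. Then $C=C_1\times_{\P^1}C_2$ is smooth and connected, and $\iota=(\iota_1,\iota_2)$ acts freely on it.

\begin{proposition}
\label{pPrym}
The surface $S=(C\times D)/\langle(\iota,\iota_D)\rangle$ has ample canonical class, and
\[
T_S\simeq T_{C_1\times D}\oplus T_{C_2\times D}
\]
as integral polarized Hodge structures.
\end{proposition}

\begin{proof}
The cover $C\times D\to S$ is \'etale, so $K_S$ is ample. The $\iota$-anti-invariant part of $H^1(C,\Q)$ is the orthogonal sum of $H^1(C_1,\Q)$ and $H^1(C_2,\Q)$. Put $M_i=H^1(C_i,\Z)\otimes H^1(D,\Z)\subset H^2(C_i\times D,\Z)$. Pulling back to $C\times D$ and descending to $S$, we obtain an embedding of Hodge structures
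\[
M_1\oplus M_2\hookrightarrow H^2(S,\Q),
\]
whose orthogonal complement is spanned by two fiber classes. It is isometric, because $C\times D$ has degree two over both $C_i\times D$ and $S$.

We claim that its image is integral. Let $\xi\in H^1(C_i,\Z)$ and $\eta\in H^1(D,\Z)$. Integrating their harmonic representatives from Weierstrass points gives a map $C\times D\to(\R/\Z)^2$ that intertwines $(\iota,\iota_D)$ with $-1$. View the target as an elliptic curve. The line bundle of its origin is equivariant for $-1$, and its Chern class pulls back to $\xi\otimes\eta$. The pulled back topological line bundle descends to $S$, which proves the claim.

The lattice $M_1\oplus M_2$ is unimodular, so it is an orthogonal direct summand of $H^2(S,\Z)$ with algebraic complement. Taking transcendental parts gives the result.
\end{proof}

Both summands are nonzero, and their periods vary with the curves. So these surfaces, too, form families contradicting Conjecture~\ref{cRigid}.

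\end{document}
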